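\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\let\eps=\varepsilon
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Sharp response due to singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expanding tent-like maps with a cusp $|T'(x)|\asymp|x-c|^\beta$ are known to have linear response when $-1<\beta<-\frac12$, even if the critical value moves. We prove linear response in the whole range $-1<\beta<0$, for tent-like and Lorenz-like maps, without any mixing assumption. We also find the exact regularity of the invariant density in the parameter: with $r=1/(1+\beta)$, its modulus of smoothness in $L^1$ is $O(\eta^r\log(1/\eta))$. This bound is attained in every transversal tent-like family, and the exponent $r$ cannot be improved even for $C^\infty$ observables. For regular cusps that are weaker than any power, the condition which decides linear response is the integrability of $1/(T(c)-T(x))$.
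\end{abstract}
\maketitle

\section{Introduction}

An ergodic invariant probability measure $h\,dx$ of an interval map $T$ is physical: it gives the time averages of a positive measure set of orbits. Suppose that each map of a family $T_\eps$ has exactly one such measure $h_\eps\,dx$. Continuity of $\eps\mapsto h_\eps$ is called statistical stability. If there is an expansion
\[
h_\eps=h_0+\eps\,\dot h_0+o(\eps),
\]
the family has \emph{linear response}. Further derivatives give the response of higher order.

Smooth uniformly hyperbolic systems respond to all orders \cite{R97,GL}. A turning point changes this. For piecewise expanding unimodal maps with bounded derivative, Keller \cite{K} obtained the modulus of continuity $\eta\log(1/\eta)$, and linear response can fail for perturbations transversal to the topological class \cite{B07,BS,dLS}. For smooth unimodal maps see \cite{R09,BBS}, and for a survey see \cite{B14}.

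Bahsoun and Galatolo \cite{BG} discovered that a cusp at the turning point restores linear response. They treated maps with $|T'(x)|\asymp|x-c|^\beta$ and $\beta\in(-1,-\frac34)$, assuming topological mixing and a differentiability property of the transfer operators. Oltiboev \cite{O} obtained response in $L^p$, $p>1$, for $\beta<-1+\frac1{2p}$, and so reached all $\beta<-\frac12$. Oltiboev, Rakhimov and Ruziboev \cite{ORR} proved response in $W^{1,1}$ in the same range, for random and deterministic families whose critical value is fixed. At $\beta=-\frac12$, Oltiboev and Vafoyev \cite{OV} treated a change of the probabilities in a random choice between two explicit maps. All these results use a density in $W^{2,1}$, which is in general unavailable when $\beta\ge-\frac12$.

In this paper we determine how much regularity a cusp produces. Put $r=1/(1+\beta)$. We show that linear response holds for every $\beta\in(-1,0)$. The map may be discontinuous at the cusp, as Lorenz maps are, and the cusp, its values and its exponent may all move. For smooth families, response of order $k$ holds in $L^p$ when $k<r-1+1/p$. For tent-like maps whose critical value moves, it fails for all other $k$. We then give the exact modulus of smoothness in transversal families. A power law is not needed for linear response: a cusp with $|T'(x)|\asymp\big|\log|x-c|\big|^\gamma$ is enough if $\gamma>1$, and not if $\gamma\le1$.

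The main point is to invert $\Id-L$, where $L$ is the transfer operator, on functions that are only slightly better than integrable. We split such a function according to the distance from the critical value, and pay for each piece a logarithm of its scale. This logarithmic estimate goes back to \cite{K}. For higher orders we flatten the cusp at a small scale, differentiate the resulting smooth family with a loss of derivatives as in \cite{GL}, and keep track of the scale. For the lower bounds we follow the singularities of the density along the critical orbit, in the spirit of \cite{B07,BS,R09,BBS}.

Section \ref{sec:main} contains the assumptions and the three theorems, which are proved in Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three}. Section \ref{sec:ex} gives examples, and Section \ref{sec:end} lists what remains open.

\section{Family of maps and statement of the main results}\label{sec:main}

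Let $I=[0,1]$ and let $V$ be a compact interval of parameters. For $\eps\in V$ consider a map $T_\eps:I\setminus\{c_\eps\}\to I$, where $c_\eps\in(0,1)$, with transfer operator $L_\eps$ on $L^1(I)$. Primes denote derivatives in space and dots denote derivatives in $\eps$. We assume:
\begin{enumerate}
\item[(H1)] $T_\eps$ is monotone on $[0,c_\eps)$ and on $(c_\eps,1]$, $|T_\eps'|\ge\theta>1$, and $|T_\eps'(x)|\to\infty$ as $x\to c_\eps$.
\item[(H2)] The point $c_\eps$ and the one-sided limits $a_\eps^\pm=T_\eps(c_\eps\pm)$ are $C^1$ in $\eps$. The derivatives $\partial_\eps^k\partial_x^lT_\eps(x)$ with $k\le1$, $k+l\le3$ exist and are jointly continuous on $\{x\ne c_\eps\}$.
\end{enumerate}
Throughout, $g=g_\eps^\pm$ is either inverse branch, and for $y$ in its domain
\[
t=|y-a_\eps^\pm|\in(0,1].
\]
\begin{enumerate}
\item[(H3)] There is a positive, non-increasing, integrable function $\omega$ on $(0,1]$ such that
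\[
|\partial_\eps^k\partial_y^lg|\le t^{2-k-l}\omega(t)\qquad(k\le1,\ 2\le k+l\le3).
\]
\end{enumerate}
For response of higher order we use two more conditions, with an exponent $r>1$.
\begin{enumerate}
\item[(H4)] The functions in (H2) are $C^\infty$, and $|\partial_\eps^k\partial_y^l(g-c_\eps)|\le C_{k,l}\,t^{r-k-l}$ for all $k,l\ge0$.
\item[(H5)] $|g'|\ge C^{-1}t^{r-1}$.
\end{enumerate}
Condition (H4) implies (H2), and (H3) with $\omega(t)=Ct^{\min(r,2)-2}$. A cusp $|T'|\asymp|x-c|^\beta$ has $r=1/(1+\beta)$. Section \ref{sec:ex} derives these conditions from bounds on $T_\eps$ itself. Put
\[
\ell_1(t)=\log(e/t),\qquad \ell_p(t)=t^{1/p-1}\quad(1<p\le\infty),
\]
and, as in \cite{BG},
\[
A_\eps=-\frac{\dot T_\eps}{T_\eps'},\qquad B_\eps=A_\eps'=\frac{\dot T_\eps T_\eps''}{(T_\eps')^2}-\frac{\dot T_\eps'}{T_\eps'}.
\]

\begin{theorem}\label{thm:one}
Assume (H1)--(H3). Each $T_\eps$ has a unique invariant probability density $h_\eps$, and $h_\eps\in W^{1,1}$. If $1\le p<\infty$ and
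\begin{equation}\label{dini}
\int_0^1\omega(t)\ell_p(t)\,dt<\infty,
\end{equation}
then $\eps\mapsto h_\eps$ is a $C^1$ map from $V$ to $L^p$, and
\[
\dot h_\eps=(\Id-L_\eps)^{-1}q_\eps,\qquad q_\eps=L_\eps(A_\eps h_\eps'+B_\eps h_\eps).
\]
The formula means that $\dot h_\eps$ is the unique $v\in L^1$ with $v-L_\eps v=q_\eps$ and $\int v=0$.
\end{theorem}

For a power law, \eqref{dini} reads $r-1+1/p>1$. So there is linear response in $L^1$ for every $\beta\in(-1,0)$. It holds in every $L^p$, $p<\infty$, if $\beta\le-\frac12$, and for $p<(1+\beta)/(1+2\beta)$ otherwise.

Write $\Delta_\eta^Kh_\eps=\sum_{i=0}^K(-1)^{K-i}\binom Ki h_{\eps+i\eta}$.

\begin{theorem}\label{thm:two}
Assume (H1) and (H4). For every integer $K>r$ and every $p\in[1,\infty]$,
\begin{equation}\label{upper}
\|\Delta_\eta^Kh_\eps\|_p\le C\eta^r\ell_p(\eta)\qquad\text{whenever }0<\eta\le1,\ [\eps,\eps+K\eta]\subset V.
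\end{equation}
The map $\eps\mapsto h_\eps\in L^p$ is of class $C^s$ for every $s<r-1+1/p$. If $p>1$ and $r-1+1/p$ is not an integer, this also holds for $s=r-1+1/p$.
\end{theorem}

We call the family \emph{tent-like} if $T_\eps(0)=T_\eps(1)=0$ and $a_\eps^+=a_\eps^-=:a_\eps$. We then set $T_\eps(c_\eps)=a_\eps$ and $x_n(\eps)=T_\eps^n(a_\eps)$. By \eqref{gsmall} below, $A_\eps$ and $1/T_\eps'$ become continuous on $V\times I$ when they are given the values $\dot c_\eps$ and $0$ at $c_\eps$. Hence
\[
J(\eps)=\dot a_\eps-\sum_{n\ge0}\frac{A_\eps(x_n(\eps))}{(T_\eps^n)'(a_\eps)}
\]
is continuous. This is the usual transversality sum (see \cite{BS}). We call the family \emph{transversal} if $J$ has no zero on $V$.

\begin{theorem}\label{thm:three}
Consider a tent-like family satisfying (H1)--(H3).
\begin{enumerate}[(a)]
\item Suppose that it is transversal and that $T_\eps=\Phi_\eps\circ T$, where $\Phi_\eps$ is a smooth family of increasing diffeomorphisms of $\mathbb R$ and $T$ is a fixed map with cusp $c$. Suppose that each $T_\eps''$ has no zero near $c$, and that
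\[
\int_0^1\frac{dx}{T(c)-T(x)}=\infty .
\]
Then for a dense set of $\eps\in V$ we have $\|h_{\eps+\eta}-h_\eps\|_1/|\eta|\to\infty$ as $\eta\to0$.
\end{enumerate}
In the remaining statements assume (H4) and (H5), and let $p\in[1,\infty]$.
\begin{enumerate}
\item[(b)] At any parameter with $\dot a_\eps\ne0$, the density is $k$ times differentiable in $L^p$ if and only if $k<r-1+1/p$.
\item[(c)] If the family is transversal, then for every subinterval $U\subset V$, every $K>r$ and all small $\eta>0$,
\[
\sup_{[\eps,\eps+K\eta]\subset U}\|\Delta_\eta^Kh_\eps\|_p\ge C^{-1}\eta^r\ell_p(\eta).
\]
\item[(d)] If the family is transversal, there is a residual set of $\phi\in C^\infty(I)$ for which $\eps\mapsto\int\phi h_\eps$ is not $C^s$ on any subinterval of $V$, for any $s>r$.
\end{enumerate}
\end{theorem}

If $g''$ has no zero for $t\le\tau$, then Fubini's theorem and a change of variables give
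\begin{equation}\label{fubini}
\int_0^\tau|g''|\log\frac\tau t\,dt=\int_0^\tau\frac{|g'|}t\,dt=\int_{g(\{t\le\tau\})}\frac{dx}{a_\eps-T_\eps(x)}.
\end{equation}
Theorems \ref{thm:one} and \ref{thm:three}(a) therefore combine into a criterion.

\begin{corollary}\label{cor}
Let $T_\eps=\Phi_\eps\circ T$ be a transversal tent-like family satisfying (H1)--(H3), with $|g''|\asymp\omega(t)$ for small $t$. Linear response in $L^1$ holds at every parameter if and only if $1/(T(c)-T(x))$ is integrable.
\end{corollary}

\begin{remark}
Assumption (A9) of \cite{BG,O} asks that $\eps\mapsto L_\eps f$ be differentiable in $W^{1,1}$ for $f\in W^{2,1}$. We replace it by the pointwise bounds with $k=1$ in (H3). Some such change is necessary. If $\dot a_0\ne0$ and $f(c)\neq0$, the quotient $(L_\eps f-L_0f)/\eps$ vanishes at $\max(a_\eps,a_0)$ and has size $|\eps|^{r-2}$ at $\min(a_\eps,a_0)$. So for $\beta\ge-\frac12$ it has no uniform limit, and (A9) is false.
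\end{remark}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

We first bound the resolvent of $L_\eps$ uniformly, and then apply the bound scale by scale. Functions on $I$ are extended by zero. Let $\W^m$ be the space of $f\in W^{m,1}(\mathbb R)$ supported in $I$, with norm $|f|_m=\|f^{(m)}\|_1$. Let $\W_0^m$ be its subspace of functions of zero mean. The space $C_c^\infty(0,1)$ is dense in $\W^m$, and
\[
|f|_0=\|f\|_1\le\|f\|_\infty\le|f|_1\le|f|_2\le\cdots.
\]
Fix $\lambda\in(\theta^{-1},1)$ and $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants independent of $\eps$ and of the scales involved. We often omit the index $\eps$.

\subsection{Uniform bounds on the resolvent}

\subsubsection{A classical result}
We use Hennion's theorem \cite{H} in the form given in \cite[Lemma 2.2]{BGK}.

\begin{lemma}\label{hennion}
Let $P$ be a bounded operator on a Banach space whose unit ball is totally bounded for a continuous seminorm $\|\cdot\|_w$. If $\|Pf\|\le\lambda\|f\|+C\|f\|_w$ for all $f$, then the essential spectral radius of $P$ is at most $\lambda$. In particular $\Id-P$ is Fredholm of index zero.
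\end{lemma}

\subsubsection{Estimates for the transfer operators}
Put $\Omega(t)=\int_0^t\omega$. Since $g'\to0$ as $t\to0$, integration of (H3) from the critical value gives
\begin{equation}\label{gsmall}
|g'|\le\Omega(t),\qquad|\dot g-\dot c_\eps|\lesssim\Omega(t).
\end{equation}
We have $Lf=\sum|g'|\,f\circ g$. Here and below the sum is over the two branches, and each term is zero outside the domain of $g$. Define
\begin{align*}
Mf&=\sum|g'|\,g'\,f\circ g=L(f/T'),& Nf&=\sum|g'|'\,f\circ g,\\
\tilde Mf&=\sum|g'|\,\dot g\,f\circ g=L(Af),& \tilde Nf&=\sum\partial_\eps|g'|\,f\circ g=L(Bf).
\end{align*}

\begin{lemma}\label{lem:LY}
The operators $L,M,\tilde M$ are uniformly bounded on $L^1$ and on $\W^1$. For $f\in\W^1$ the map $\eps\mapsto L_\eps f$ is $C^1$ in $L^1$, and
\begin{gather}
(Lf)'=Mf'+Nf,\qquad \dot Lf=\tilde Mf'+\tilde Nf,\qquad|\dot Lf|_0\lesssim|f|_1,\label{derivs}\\
|Lf|_1\le\lambda|f|_1+C_0|f|_0,\label{LY}\\
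|M^nf|_0\le\theta^{-n}|f|_0,\qquad|M^nf|_1\lesssim\lambda^n|f|_1.\label{Mn}
\end{gather}
\end{lemma}

\begin{proof}
By density it is enough to take $f\in C_c^\infty(0,1)$. Then $f\circ g$ vanishes near the end of the domain of $g$ that comes from $0$ or $1$. At the other end, multiply $|g'|f\circ g$ by a smooth cutoff that removes $\{t\le\delta/2\}$ and equals $1$ on $\{t\ge\delta\}$. The product is $C^1$ in $(\eps,y)$. The derivatives of the cutoff contribute $O(\Omega(\delta))$ in $L^1$, by \eqref{gsmall}. Letting $\delta\to0$, uniformly in $\eps$, gives the differentiability and the two formulas in \eqref{derivs}. The same argument shows that there are no boundary terms in $(Mf)'$ and $(\tilde Mf)'$.

For each $\tau>0$, compactness gives a uniform positive lower bound for $|g'|$ on $\{t\ge\tau\}$. Hence
\begin{equation}\label{split}
\int\omega(t)|f\circ g|\,dy\le\Omega(\tau)|f|_1+C_\tau|f|_0.
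\end{equation}
The weights $|g'|$, $|g'|g'$ and $|g'|\dot g$ have derivatives $O(\omega(t))$, and $A$ is bounded. This gives the boundedness statements. Clearly $|Mf|_0\le\theta^{-1}|f|_0$. Taking $\tau$ small in \eqref{split} gives \eqref{LY}, and the same inequality for $M$. Iterating the latter and using $\theta^{-1}<\lambda$ gives \eqref{Mn}.
\end{proof}

In particular $\eps\mapsto L_\eps$ is strongly continuous on $L^1$. The next lemma replaces the mixing assumption. Its proof uses the argument of Li and Yorke \cite{LY}.

\begin{lemma}\label{lem:unique}
The fixed space of $L_\eps$ in $L^1$ is spanned by a probability density $h_\eps\in\W^1$. Moreover $h_\eps(c_\eps)>0$ and $|h_\eps|_1\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{LY} and Lemma \ref{hennion}, $L$ is power bounded and quasi-compact on $\W^1$. So its Ces\`aro means converge there to a positive projection of finite rank, which preserves integrals. By density, the means of any $f\in L^1$ converge in $L^1$ to an element of the range of this projection. Thus an invariant density exists, and all fixed points lie in $\W^1$.

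Let $f\ge0$ be a nonzero fixed point. The open set $\{f>0\}$ is forward invariant, because $f(Tx)\ge f(x)/|T'(x)|$ for $x\ne c$. A longest component of this set must contain $c$, since otherwise its image would be longer. So $f(c)>0$. If there were a nonzero fixed point of zero mean, its positive and negative parts would both be fixed, and both positive at $c$. This is impossible. The bound on $|h_\eps|_1$ follows from \eqref{LY}.
\end{proof}

We state the resolvent bound for all nearby operators, since Section \ref{sec:two} needs them.

\begin{proposition}\label{prop:res}
Given $C_0$, there is $\sigma>0$ with the following property. Let $P$ be a positive, integral preserving operator on $L^1(I)$ which preserves $\W^1$ and satisfies \eqref{LY}. Suppose that for some $\eps\in V$ we have $|(P-L_\eps)f|_0\le\sigma|f|_1$ for all $f\in\W^1$. Then $P$ has a unique fixed probability density in $\W^1$, and $G=(\Id-P)^{-1}$ exists on $\W_0^1$, with norm bounded independently of $P$. Moreover, if $u\in\W_0^1$ and $0<\delta\le1$, then for $1\le p\le\infty$
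\begin{equation}\label{logest}
|u|_0\le b,\quad|u|_1\le b/\delta\qquad\Longrightarrow\qquad\|Gu\|_p\lesssim b\,\ell_p(\delta).
\end{equation}
\end{proposition}

\begin{proof}
We claim that $|f|_1\lesssim|f-Pf|_1$ on $\W_0^1$ if $\sigma$ is small. If not, there are $P_n$, $\eps_n$, $\sigma_n\to0$ and $f_n\in\W_0^1$ with $|f_n|_1=1$ and $|f_n-P_nf_n|_1\to0$. By \eqref{LY}, $|f_n|_0$ stays away from zero. Along a subsequence, $\eps_n\to\eps$ and $f_n\to f\ne0$ in $L^1$. Then $L_\eps f=f$ and $\int f=0$, contradicting Lemma \ref{lem:unique}.

By the claim and Lemma \ref{hennion}, $G$ exists and is uniformly bounded. The only fixed point in $\W^1$ with integral one is $\varphi+G(P\varphi-\varphi)$. It is nonnegative, because its modulus is also fixed.

For \eqref{logest}, let $n\ge0$ be the least integer with $\lambda^n\le\delta$, and write
\begin{equation}\label{duhamel}
Gu=\sum_{i<n}P^iu+GP^nu.
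\end{equation}
For $i\le n$ we have $|P^iu|_0\le b$ and, by \eqref{LY}, $|P^iu|_1\lesssim\lambda^ib/\delta$. So the last term is $O(b)$ in $\W^1$. Also
\[
\|P^iu\|_p\le|P^iu|_0^{1/p}|P^iu|_1^{1-1/p}\lesssim b(\lambda^i/\delta)^{1-1/p}.
\]
Summing over $i<n$ gives \eqref{logest}.
\end{proof}

We write $G_\eps$ for $G$ when $P=L_\eps$.

\subsection{Linear response derivation}\label{sub:lr}

Choose a smooth partition of unity $(\chi_j)_{j\ge0}$ on $(0,1]$, with $\chi_j$ supported in $[2^{-j-1},2^{-j+1}]$ and $|\chi_j'|\lesssim2^j$. Inserting the factor $\chi_j(t)$ gives decompositions $N=\sum_jN_j$ and $\tilde N=\sum_j\tilde N_j$. Put $b_j=2^{-j}\omega(2^{-j-1})$, so that $\sum b_j<\infty$. By (H3), for $f\in\W^1$ the functions $N_jf$ and $\tilde N_jf$ lie in $\W^1$, and
\begin{equation}\label{Nj}
|N_jf|_0+|\tilde N_jf|_0\lesssim b_j|f|_1,\qquad|N_jf|_1+|\tilde N_jf|_1\lesssim2^jb_j|f|_1.
\end{equation}
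Call a set of functions \emph{regular} if, for some constant $C$, each of its elements can be written as $\sum_jf_j$ with
\[
f_j\in\W^1,\qquad|f_j|_0\le Cb_j,\qquad|f_j|_1\le C2^jb_j.
\]
A regular set is relatively compact in $L^1$, since the tails are uniformly small and the partial sums are bounded in $\W^1$.

\begin{lemma}\label{lem:regular}
The sets $\{h_\eps'\}_{\eps\in V}$ and $\{\dot L_sh_\eps\}_{s,\eps\in V}$ are regular.
\end{lemma}

\begin{proof}
By \eqref{derivs}, $h'=Mh'+Nh$. Since $M$ contracts $L^1$,
\begin{equation}\label{hprime}
h'=\sum_{j\ge0}\ \sum_{n\ge0}M^nN_jh.
\end{equation}
By \eqref{Mn} and \eqref{Nj} the inner sums satisfy the required bounds. For the second set use $\dot L_sh_\eps=\tilde M_sh_\eps'+\tilde N_sh_\eps$, the bounds \eqref{Nj}, and the boundedness of $\tilde M_s$ on both $L^1$ and $\W^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Lemma \ref{lem:unique} gives the first assertion. Assume \eqref{dini}, which implies $\sum_jb_j\ell_p(2^{-j})<\infty$. Let $u=\sum u_j$ have zero mean and belong to a given regular set. Replacing $u_j$ by $u_j-(\int u_j)\varphi$, we may assume $u_j\in\W_0^1$. Proposition \ref{prop:res} gives
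\[
|G_\eps u_j|_1\lesssim2^jb_j,\qquad\|G_\eps u_j\|_p\lesssim b_j\ell_p(2^{-j}).
\]
So $v=\sum_jG_\eps u_j$ converges in $L^p$, and lies in a compact subset of $L^p$ that is independent of $u$ and $\eps$. It solves $v-L_\eps v=u$ and has zero mean. By Lemma \ref{lem:unique} it is the only such element of $L^1$.

The difference quotient $D_\eta=(h_{\eps+\eta}-h_\eps)/\eta$ has zero mean and satisfies
\begin{equation}\label{quot}
(\Id-L_{\eps+\eta})D_\eta=\frac1\eta\int_\eps^{\eps+\eta}\dot L_sh_\eps\,ds.
\end{equation}
The right-hand sides form a regular set, by Lemma \ref{lem:regular} and Fubini's theorem. As $\eta\to0$ they converge in $L^1$ to $\dot L_\eps h_\eps=q_\eps$. Hence the $D_\eta$ stay in a compact subset of $L^p$, and every limit point is a zero mean solution of $v-L_\eps v=q_\eps$. By uniqueness, $D_\eta$ converges in $L^p$ to this solution.

It remains to check that $\dot h_\eps$ is continuous. Now $h_\eps$ is continuous in $L^1$ and $\{h_\eps'\}$ is relatively compact in $L^1$, so $h_\eps$ is continuous in $\W^1$. By Lemma \ref{lem:LY}, $q_\eps$ is continuous in $L^1$. The same argument by compactness and uniqueness shows that $\dot h_\eps$ is continuous in $L^p$.
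\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Fix an integer $K>r$. We approximate $h_\eps$ by a family that is $C^K$ in $\eps$, and compare the error with the size of the $K$-th derivative.

\subsection{Flattening the cusp}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For small $\delta>0$ put
\[
g^\delta=c_\eps+\chi(t/\delta)(g-c_\eps),\qquad L^\delta_\eps f=\sum|(g^\delta)'|\,f\circ g^\delta.
\]
The function $g^\delta$ is monotone. It equals $g$ for $t\ge\delta$ and $c_\eps$ for $t\le\delta/2$. So $L^\delta$ is positive and preserves integrals. Also $g^\delta$ satisfies the bounds (H4) uniformly in $\delta$, and hence $|(g^\delta)'|\le\theta^{-1}$ for small $\delta$. Integrating these bounds over $\{t\le\delta\}$ gives
\begin{equation}\label{close}
|(L-L^\delta)f|_0\lesssim\delta^r|f|_1,\qquad|(L-L^\delta)f|_1\lesssim\delta^{r-1}|f|_1.
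\end{equation}

For integers $j\ge1$ let
\[
w_j=\int_{\delta/2}^1t^{r-1-j}\,dt\asymp
\begin{cases}1,&j<r,\\ \log(1/\delta),&j=r,\\ \delta^{r-j},&j>r.\end{cases}
\]
These weights satisfy
\begin{equation}\label{weights}
w_iw_j\lesssim w_{i+j-1}.
\end{equation}
If $i<r$ or $j<r$, this holds because $w_j$ increases with $j$. Otherwise $i+j-1>r$ and $w_iw_j\lesssim\delta^{2r-i-j}\log^2(1/\delta)\lesssim\delta^{r+1-i-j}$, because $r>1$.

\begin{lemma}\label{lem:high}
Let $1\le n=k+m\le K+1$, let $\delta$ be small and let $f\in\W^n$. Then $\eps\mapsto L_\eps^\delta f$ is $C^k$ in $\W^m$, and
\begin{align}
|\partial_\eps^kL^\delta f|_m&\lesssim\sum_{l=1}^nw_{n+1-l}|f|_l,\label{E1}\\
|L^\delta f|_m&\le\lambda|f|_m+C|f|_{m-1}+C\sum_{l=1}^{m-1}w_{m+1-l}|f|_l\qquad(k=0).\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Take $f\in C_c^\infty(0,1)$, so that $L_\eps^\delta f(y)$ is smooth in $(\eps,y)$. The general case follows by density. In this proof we write $g$ for $g^\delta$.

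Each term of $\partial_\eps^k\partial_y^m(g'f\circ g)$ is $f^{(l)}\circ g$, for some $l\le n$, multiplied by $l+1$ derivatives of $g$. Their orders are positive and add up to $n+1$, and at least one of them involves $\partial_y$. By (H4), a derivative of order $\nu\ge1$ is $O(t^{1-\nu})$. If it involves $\partial_y$, it is $O(t^{r-\nu})$ and vanishes for $t\le\delta/2$. So the coefficient of $f^{(l)}\circ g$ is $O(t^{r-1-(n-l)})$ and is supported in $\{t\ge\delta/2\}$.

For $l<n$ the term therefore has $L^1$ norm $\lesssim w_{n-l}\|f^{(l)}\|_\infty\le w_{n-l}|f|_{l+1}$. For $l=n$ the coefficient is $(g')^{m+1}\dot g^k$, and the two branches together contribute at most $C^k\theta^{-m}|f|_n$. This proves \eqref{E1}.

For \eqref{E2} we improve the term $l=m-1$, whose coefficient is $O(t^{r-2})$. If $\delta\le\tau$, the proof of \eqref{split} bounds it by $C\tau^{r-1}|f|_m+C_\tau|f|_{m-1}$. Choose $\tau$ so that $\theta^{-1}+2C\tau^{r-1}\le\lambda$.
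\end{proof}

By \eqref{close} and \eqref{E2} with $m=1$, Proposition \ref{prop:res} applies to $L^\delta_\eps$ for small $\delta$. Let $h_\eps^\delta$ and $G_\eps^\delta$ be its fixed density and its resolvent.

\subsection{Higher order response}

\begin{proposition}\label{prop:approx}
For small $\delta$, the map $\eps\mapsto h_\eps^\delta$ is $C^K$ in $\W^1$, and for $1\le p\le\infty$
\begin{equation}\label{approx}
\|h_\eps-h_\eps^\delta\|_p\lesssim\delta^r\ell_p(\delta),\qquad\|\partial_\eps^Kh_\eps^\delta\|_p\lesssim\delta^{r-K}\ell_p(\delta).
\end{equation}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{ueps}
h_\eps-h_\eps^\delta=G_\eps u_\eps,\qquad u_\eps=(L_\eps-L_\eps^\delta)h_\eps^\delta.
\end{equation}
Since $|h^\delta_\eps|_1\lesssim1$, the first estimate follows from \eqref{close} and \eqref{logest}.

Fix $\delta$ for the moment. For $1\le m\le K+1$, the operator $\Id-L_\eps^\delta$ is injective on $\W_0^m$, and it has index zero by \eqref{E2} and Lemma \ref{hennion}. So $G_\eps^\delta$ preserves $\W_0^m$. By \eqref{E2} and induction on $m$, it is bounded there uniformly in $\eps$. The identity
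\[
G_{\eps'}^\delta-G_\eps^\delta=G_{\eps'}^\delta(L_{\eps'}^\delta-L_\eps^\delta)G_\eps^\delta
\]
shows that $G_\eps^\delta$ is strongly continuous on each of these spaces, and strongly differentiable with the loss of one space derivative. Since $h^\delta=\varphi+G^\delta(L^\delta\varphi-\varphi)$, it follows that $\eps\mapsto h_\eps^\delta$ is $C^k$ in $\W^m$ whenever $m\ge1$ and $k+m\le K+1$.

We claim that, for these $k$ and $m$ and uniformly in $\delta$,
\begin{equation}\label{claim}
|\partial_\eps^kh^\delta|_m\lesssim w_{k+m}.
\end{equation}
For $k=0$ this follows by induction on $m$ from \eqref{E2} and \eqref{weights}. Let $k\ge1$, and assume the claim for all smaller $k$. Leibniz' rule gives
\[
(\Id-L^\delta)\partial_\eps^kh^\delta=v_k:=\sum_{i=1}^k\binom ki(\partial_\eps^iL^\delta)\,\partial_\eps^{k-i}h^\delta.
\]
By \eqref{E1} and \eqref{weights}, for $0\le m\le K+1-k$,
\begin{equation}\label{vk}
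|v_k|_m\lesssim\sum_{i=1}^k\sum_{l=1}^{i+m}w_{i+m+1-l}\,w_{k-i+l}\lesssim w_{k+m}.
\end{equation}
Both $v_k$ and $\partial_\eps^kh^\delta$ have zero mean, so $\partial_\eps^kh^\delta=G^\delta v_k$. This gives \eqref{claim} for $m=1$. For $m\ge2$, induction on $m$ and \eqref{E2} give
\[
|\partial_\eps^kh^\delta|_m\lesssim|v_k|_m+\sum_{l=1}^{m-1}w_{m+1-l}\,w_{k+l}\lesssim w_{k+m}.
\]
This proves the claim. Finally, \eqref{vk} gives $|v_K|_0\lesssim\delta^{r-K}$ and $|v_K|_1\lesssim\delta^{r-K-1}$. The second estimate in \eqref{approx} now follows from \eqref{logest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
It is enough to consider small $\eta$. By \eqref{approx},
\[
\|\Delta_\eta^Kh_\eps\|_p\lesssim\delta^r\ell_p(\delta)+\eta^K\delta^{r-K}\ell_p(\delta),
\]
and the choice $\delta=\eta$ gives \eqref{upper}.

The rest is Bernstein's classical argument. Let $s>0$ be a non-integer with $\delta^r\ell_p(\delta)\lesssim\delta^s$, and put $f_j=h^{2^{-j-1}}-h^{2^{-j}}$ for large $j$. The bound $\sup_\eps\|\partial_\eps^kf_j\|_p\lesssim2^{j(k-s)}$ holds for $k=0$ and $k=K$ by \eqref{approx}. It holds for the intermediate $k$ by the Landau--Kolmogorov inequality. So $\sum_jf_j$ has $\lfloor s\rfloor$ continuous derivatives. Splitting the sum at $2^{-j}\asymp|\eps-\eps'|$ shows that the last one is H\"older with exponent $s-\lfloor s\rfloor$.
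\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

In this section the family is tent-like. Call $\eps$ \emph{preperiodic} if the orbit $\{x_n(\eps)\}_{n\ge0}$ is finite and contained in $(0,1)\setminus\{c_\eps\}$. We show that such parameters are dense, and prove the lower bounds near them.

\subsection{Preperiodic parameters}
If $x_0,\dots,x_{n-1}$ are different from $c_\eps$, the chain rule gives
\begin{equation}\label{speed}
\dot x_n=(T^n)'(a)\,J_n,\qquad J_n=\dot a-\sum_{i<n}\frac{A(x_i)}{(T^i)'(a)}=J+O(\theta^{-n}).
\end{equation}

\begin{lemma}\label{lem:dense}
In a transversal family the preperiodic parameters are dense.
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that $|x-c_\eps|\le2\rho$ implies $x\in(0,1)$ and $|T_\eps'(x)|\ge4$. Fix a parameter, and let $Z^-=(c-\rho,c)$ and $Z^+=(c,c+\rho)$.

Every open interval has a subinterval which some positive iterate of $T$ maps diffeomorphically onto $Z^-$ or $Z^+$. Indeed, iterate the interval, and keep only the longer side whenever the image contains $c$. As long as the sides kept are shorter than $\rho$, the lengths of the images grow by a factor at least $\min(\theta,2)$ at each step. This cannot go on forever.

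Apply this to intervals compactly contained in $Z^-$ and in $Z^+$. For each sign we get a contracting inverse branch that maps one of the two intervals compactly into the interval of that sign. A cycle of these branches has a fixed point, which is periodic for $T$. Pulling it back if necessary, we find points $z^\pm\in Z^\pm$ with finite orbits in $(0,1)\setminus\{c\}$. By the implicit function theorem they continue to points $z_\eps^\pm$ with the same property, for $\eps$ in an arbitrarily small interval $U$ around the fixed parameter. They stay within $2\rho$ of $c_\eps$.

Any $\eps\in U$ with $x_n(\eps)=z_\eps^\pm$ for some $n$ is preperiodic, since an earlier visit to $c_\eps$, $0$ or $1$ would be followed by further visits to these points. Suppose there is no such $\eps$.

At a parameter where $x_n=c$ for the first time, \eqref{speed} gives $\dot x_n-\dot c=(T^n)'(a)J\ne0$. So, for any $n$, we can find an open interval $U_n\subset U$ on which $x_0,\dots,x_{n-1}$ avoid $c$. If $n$ is large, \eqref{speed} shows that $x_n-c$ is monotone on any such interval, with speed $\asymp|(T^n)'(a)|$. Hence
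\[
d_n:=\int_{U_n}|(T_\eps^n)'(a_\eps)|\,d\eps\lesssim1.
\]
Start from one large $n$ and continue inductively. If $x_n-c$ has no zero on $U_n$, put $U_{n+1}=U_n$; then $d_{n+1}\ge\theta d_n$. If it has a zero, then by connectedness $z_\eps^-<x_n(\eps)<z_\eps^+$ on all of $U_n$, so $|T'(x_n)|\ge4$ there. Let $U_{n+1}$ be the side of the zero that carries at least half of $d_n$; then $d_{n+1}\ge2d_n$. So $d_n\to\infty$, a contradiction.
\end{proof}

Fix a preperiodic parameter in the interior of $V$, and translate it to $0$. Put $\Lambda_n=|(T_0^n)'(a_0)|$, so that $\theta\le\Lambda_{n+1}/\Lambda_n\lesssim1$. The critical orbit stays away from the cusp and $\sum_{i\le n}\Lambda_i\lesssim\Lambda_n$, so the usual distortion estimate applies. Namely, if $\rho$ is small and
\begin{equation}\label{window}
\Lambda_n(|y-a_0|+|\eps|)\le\rho,
\end{equation}
then induction on $i\le n$ gives $|T_\eps^i(y)-x_i(0)|\lesssim\Lambda_i(|y-a_0|+|\eps|)\le\rho$ and
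\begin{equation}\label{dist}
(T_\eps^i)'(y)=(T_0^i)'(a_0)(1+O(\rho)),\qquad|(T_\eps^i)''(y)|\lesssim\Lambda_i^2.
\end{equation}
If $f\in\W^1$ is supported where \eqref{window} holds, then $L_\eps^nf$ has the same variation as $f/|(T_\eps^n)'|$. Therefore
\begin{equation}\label{spread}
|L_\eps^nf|_1\lesssim\Lambda_n^{-1}|f|_1+|f|_0.
\end{equation}

\subsection{Failure of linear response for weak cusps}

\begin{proof}[Proof of (a)]
We work at the preperiodic parameter $0$ and omit the index. Let $X=\dot\Phi_0\circ\Phi_0^{-1}$. Then $\dot g=-Xg'$, and so
\[
q=-(Xh)'=-X'h-Xh',\qquad J=\sum_{n\ge0}Y_n(a),\quad\text{where }Y_n=\frac{X\circ T^n}{(T^n)'}.
\]
Choose a bounded function $\phi$, equal to $1$ near the critical orbit, with $\int\phi h=0$. This is possible because $h>0$ near $c$. For $\nu\ge0$ put
\[
\Sigma_\nu(f)=\sum_{i<\nu}\int\phi\,L^if.
\]
Apply $\sum_{i<\nu}L_\eta^i$ to \eqref{quot} and let $\eta\to0$. This gives
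\[
|\Sigma_\nu(q)|\le2\|\phi\|_\infty\liminf_{\eta\to0}|D_\eta|_0.
\]
So it is enough to prove that $\Sigma_\nu(q)$ is unbounded in $\nu$. Any $f\in\W^1$ can be written as $(\int f)h+v-Lv$ with $|v|_1\lesssim|f|_1$. Hence, uniformly in $\nu$,
\begin{equation}\label{Sbound}
|\Sigma_\nu(f)|\lesssim|f|_1.
\end{equation}

Let $u_j=N_jh$ and $\mu_j=\int u_j$. By \eqref{hprime},
\[
Xh'=\sum_{j,n}f_{n,j},\qquad f_{n,j}=XM^nu_j=L^n(Y_nu_j).
\]
By \eqref{Mn} and \eqref{Sbound}, the term $X'h$ and any finite set of indices $j$ contribute $O(1)$ to $\Sigma_\nu(q)$. Fix $\rho$ small. For large $j$, let $n_j$ be the largest $n$ with $\Lambda_n2^{1-j}\le\rho$. Then $n_j\asymp j$ and $\Lambda_{n_j}\asymp2^j$.

First let $n\le n_j$. By \eqref{dist}, we have $|Y_n|\lesssim\Lambda_n^{-1}$ and $|Y_n'|\lesssim1$ on $[a-2^{1-j},a]$, which contains the support of $u_j$. So \eqref{Nj} and \eqref{spread} give
\begin{equation}\label{fnj}
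|L^{n_j-n}f_{n,j}|_1\lesssim\Lambda_n^{-1}b_j,\qquad\int f_{n,j}=Y_n(a)\mu_j+O(2^{-j}b_j).
\end{equation}
For $i\le n_j-n$, the function $L^if_{n,j}$ is supported where $\phi=1$. With \eqref{Sbound} this gives
\[
\Sigma_\nu(f_{n,j})=\min(\nu,n_j-n)\int f_{n,j}+O(\Lambda_n^{-1}b_j).
\]
Now sum over $n\le n_j$. The quantities $\sum_nn\Lambda_n^{-1}$, $n_j^22^{-j}$ and $n_j\Lambda_{n_j}^{-1}$ are bounded, so the sum equals $J\min(\nu,n_j)\mu_j+O(b_j)$.

The first bound in \eqref{fnj}, with $1$ in place of $X$, gives $|M^{n_j}u_j|_1\lesssim b_j$. By \eqref{Mn} and \eqref{Sbound}, the terms $n>n_j$ therefore contribute $O(b_j)$. As $\sum b_j<\infty$, for a large $j_0$ we obtain
\[
\Sigma_\nu(q)=-J\sum_{j\ge j_0}\min(\nu,n_j)\,\mu_j+O(1).
\]
Near $a$ we have $|g'|'=-|g''|$, because $g''$ has no zero and $|g'|$ tends to $0$. Since $h(c)>0$, it follows that $-\mu_j\asymp\sum_\pm\int\chi_j|g''|$ for $j\ge j_0$. By \eqref{fubini} and the hypothesis, $\sum_jj|\mu_j|=\infty$. Hence $|\Sigma_\nu(q)|\to\infty$, and Lemma \ref{lem:dense} completes the proof.
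\end{proof}

\subsection{Optimality for power laws}
Assume (H4) and (H5). By Theorem \ref{thm:two}, $h_\eps(x)$ is jointly continuous. By Lemma \ref{lem:unique} and \eqref{approx}, both $h_\eps$ and $h_\eps^\delta$ are then bounded below near $c_\eps$, uniformly in $\eps$ and in small $\delta$. So for small $t=a_\eps-y>0$,
\begin{equation}\label{edge}
h_\eps(y)=L_\eps h_\eps(y)\gtrsim t^{r-1},\qquad L_\eps h_\eps^\delta(y)\gtrsim t^{r-1},
\end{equation}
and both functions vanish for $y\ge a_\eps$.

\begin{proof}[Proof of (b)]
Theorem \ref{thm:two} gives one direction. For the other, take $K>k$. If the density is $k$ times differentiable at $\eps$, then $\|\Delta_\eta^Kh_\eps\|_p=o(|\eta|^k)$. However, the largest of the numbers $a_{\eps+i\eta}$, $0\le i\le K$, exceeds the others by $\gtrsim|\eta|$. On this gap only one term of $\Delta_\eta^Kh_\eps$ is nonzero. So \eqref{edge} gives $\|\Delta_\eta^Kh_\eps\|_p\gtrsim|\eta|^{r-1+1/p}$, and thus $k<r-1+1/p$.
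\end{proof}

For (c) and (d) we find such a gap at each step of the critical orbit. By Lemma \ref{lem:dense} we may assume that the preperiodic parameter $0$ is interior to the given subinterval $U$. Let $z_n(\eps)$ be the continuation of the preperiodic point $x_n(0)$. There are finitely many such functions, they are smooth, and $T_\eps(z_n)=z_{n+1}$. Differentiating gives $\dot z_n=A(x_n)+\dot z_{n+1}/T'(x_n)$ at $\eps=0$. Hence
\begin{equation}\label{trans}
a_\eps-z_0(\eps)=J(0)\eps+o(\eps).
\end{equation}

We will fix a large $R$ and a small $\rho$. For $0<\kappa\le1/K$ and small $\delta$, put
\[
\eta=\kappa\delta,\qquad s_i=R\delta+i\eta\quad(0\le i\le K),
\]
and let $\bar n$ be the largest $n$ with $\Lambda_nR\delta\le\rho$. Let $u_\eps$ be as in \eqref{ueps}. It is supported in $[a_\eps-\delta,a_\eps]$ and equals $L_\eps h_\eps^\delta$ on $[a_\eps-\delta/2,a_\eps]$. By \eqref{duhamel},
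\begin{equation}\label{three}
h_\eps=h_\eps^\delta+F_\eps+G_\eps L_\eps^{\bar n}u_\eps,\qquad F_\eps=\sum_{n<\bar n}L_\eps^nu_\eps.
\end{equation}

\begin{lemma}\label{lem:gaps}
There are $R,\rho,n_0,\kappa_0$ such that the following holds for $\kappa\le\kappa_0$ and all small $\delta$, with constants independent of $\kappa$ and $\delta$. There are pairwise disjoint intervals $E_n$, $n_0\le n<\bar n$, with $|E_n|\asymp\Lambda_n\eta$. On $E_n$ the function $\Delta_\eta^KF_{s_0}$ has constant sign, and its integral over the middle third of $E_n$ has modulus $\gtrsim\eta^r$. Moreover,
\begin{equation}\label{errors}
\|\Delta_\eta^Kh_{s_0}^\delta\|_p\lesssim\kappa^{K-r}\eta^r\ell_p(\eta),\qquad\|G_{s_i}L_{s_i}^{\bar n}u_{s_i}\|_\infty\lesssim\kappa^{-r}\eta^r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps\in[s_0,s_K]$, $y\in[a_\eps-\delta,a_\eps]$ and $n\le\bar n$. On the interval between $y$ and $z_0(\eps)$, condition \eqref{window} holds with $\rho$ replaced by a multiple of it that does not depend on $R$. We have $z_n(\eps)=z_n(s_0)+O(\delta)$. So \eqref{dist} and \eqref{trans} give, as $\delta\to0$,
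\[
T_\eps^n(y)-z_n(s_0)=(T_0^n)'(a_0)\,J(0)\,R\delta\,\big(1+O(\rho+R^{-1})+o(1)\big).
\]
Let $S_n$ be the convex hull of all these points $T_\eps^n(y)$. Fix $\rho$ and $R$ so that the relative error is less than $(\theta-1)/(\theta+1)$, and so that $S_n$ and $S_{n'}$ are disjoint whenever $x_n(0)\ne x_{n'}(0)$. If $x_n(0)=x_{n'}(0)$ with $n<n'$, then $z_n=z_{n'}$ and $\Lambda_{n'}\ge\theta\Lambda_n$, so they are again disjoint. Thus on $S_n$ only the $n$-th term of $F_\eps$ can be nonzero.

That term is supported in an interval with endpoint $x_n(\eps)$, lying on a side of $x_n(\eps)$ that does not depend on $\eps$. By \eqref{speed}, if $n\ge n_0$ and $n_0$ is large, $x_n(\eps)$ moves monotonically on $[s_0,s_K]$ with speed $\asymp\Lambda_n$. Let $x_n(s_i)$ be the outermost of the $K+1$ endpoints, so that $i=0$ or $i=K$. Let $E_n$ be the interval between it and the next endpoint. Then $|E_n|\asymp\Lambda_n\eta$, and $\Delta_\eta^KF_{s_0}=\pm L_{s_i}^nu_{s_i}$ on $E_n$.

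The interval $E_n$ is the image under $T_{s_i}^n$ of an interval $[a_{s_i}-\eta',a_{s_i}]$ with $\eta'\asymp\eta$. If $\kappa_0$ is small then $\eta'\le\delta/2$. The claims on the sign and on the integral now follow from \eqref{edge} and \eqref{dist}.

The first bound in \eqref{errors} follows from \eqref{approx}, since $\ell_p(\delta)\le\ell_p(\eta)$. For the second, note that $\Lambda_{\bar n}\asymp1/\delta$. Then \eqref{close} and \eqref{spread} give $|L_\eps^{\bar n}u_\eps|_1\lesssim\delta^r$, and Proposition \ref{prop:res} applies.
\end{proof}

\begin{proof}[Proof of (c)]
For $p=1$, add the contributions of all the intervals $E_n$. If $\delta\le\kappa$ is small, their number is $\asymp\log(1/\eta)$. For $p>1$, use H\"older's inequality on $E_{n_0}$, which has length $\asymp\eta$. In both cases $\|\Delta_\eta^KF_{s_0}\|_p\gtrsim\eta^r\ell_p(\eta)$. By \eqref{three} and \eqref{errors},
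\[
\|\Delta_\eta^Kh_{s_0}\|_p\ge\eta^r\ell_p(\eta)\big(C^{-1}-C\kappa^{K-r}\big)-C\kappa^{-r}\eta^r.
\]
Fix $\kappa$ small. Since $\ell_p(\eta)\to\infty$, the assertion follows for all small $\eta$.
\end{proof}

\begin{proof}[Proof of (d)]
Take $K\ge r+1$ and $\kappa=\log^{-2}(1/\delta)$. We have $\Lambda_{n_0}\eta\asymp\eta$ and $\Lambda_{\bar n}\eta\asymp\kappa$, and the ratios $\Lambda_{n+1}/\Lambda_n$ are bounded. So for small $\delta$ there is $n\in[n_0,\bar n)$ with $|E_n|\asymp\kappa^{r+1}$. Let $\phi_\delta$ be a fixed bump function rescaled to $E_n$, with $0\le\phi_\delta\le1$ and $\phi_\delta=1$ on the middle third. Lemma \ref{lem:gaps} gives
\[
\Big|\int\phi_\delta\,\Delta_\eta^Kh_{s_0}\Big|\ge\eta^r\big(C^{-1}-C\kappa\log(e/\eta)-C\kappa^{-r}|E_n|\big)\gtrsim\eta^r.
\]
For each $d$, the norm $\|\phi_\delta\|_{C^d}$ is at most a power of $\log(1/\eta)$. So for $r<s<r+1$, the functionals
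\[
\phi\mapsto\eta^{-s}\int\phi\,\Delta_\eta^Kh_\eps,\qquad[\eps,\eps+K\eta]\subset U,
\]
are not equicontinuous on the Fr\'echet space $C^\infty(I)$. By the Banach--Steinhaus theorem they are unbounded at every $\phi$ in a residual set. For such $\phi$, the function $\eps\mapsto\int\phi h_\eps$ is not $C^s$ on $U$. Intersect these residual sets over rational $s$ and over compact intervals $U$ with rational endpoints.
\end{proof}

\section{Families of maps satisfying the assumptions}\label{sec:ex}

\subsection{Power laws}
Let $\beta\in(-1,0)$ and $r=1/(1+\beta)$. Assume (H1), and that the functions in (H2) are smooth. Suppose that on each side the function $\Psi_\eps(\xi)=|T_\eps(c_\eps\pm\xi)-a_\eps^\pm|$ satisfies
\begin{equation}\label{direct}
\Psi_\eps'(\xi)\gtrsim\xi^\beta,\qquad|\partial_\eps^k\partial_\xi^l\Psi_\eps(\xi)|\le C_{k,l}\,\xi^{1+\beta-l}\quad(k,l\ge0).
\end{equation}
Then $\Psi_\eps\asymp\xi^{1+\beta}$. As a function of $(\eps,\log\xi)$, $\log\Psi$ has bounded derivatives of all positive orders, and its derivative in $\log\xi$ is bounded below. These properties pass to the inverse function. So the inverse $\xi_\eps(t)$ of $\Psi_\eps$ satisfies $|\partial_\eps^k\partial_t^l\xi_\eps|\lesssim t^{r-l}$ and $\partial_t\xi_\eps\gtrsim t^{r-1}$. Since $g=c_\eps\pm\xi_\eps(|y-a_\eps^\pm|)$, conditions (H4) and (H5) follow.

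If only (H2) holds, and \eqref{direct} is known only for $k\le1$ and $k+l\le3$, the same computation gives (H3) with $\omega(t)=Ct^{\min(r,2)-2}$. Here the bounds with $k=0$ are assumption (A8) of \cite{BG}. Those with $k=1$ are the parameter bounds of \cite{ORR}, applied to $T_\eps-a_\eps$.

For example, let $\eps\in[0,\frac1{10}]$ and
\[
T_\eps(x)=(1-\eps)\Big(1-\tfrac34|2x-1|-\tfrac14|2x-1|^{1+\beta}\Big).
\]
For every $\beta\in(-1,0)$ we have $|T_\eps'|\ge\frac{27}{20}$, and \eqref{direct} holds. Also $\dot a_\eps=-1$ and $J(0)=-1$, so the family is transversal for small $\eps$. The case $\beta=-\frac78$ is the example of \cite{BG}. Its density is seven times continuously differentiable in $L^1$, and eight times differentiable at no parameter. For $\beta=-\frac12$ there is linear response in every $L^p$ with $p<\infty$, but no quadratic response in $L^1$.

\subsection{Lorenz maps}
Let
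\[
T_\eps(x)=\begin{cases}a_\eps^--m_\eps(c_\eps-x)^{\alpha_\eps},&x<c_\eps,\\ a_\eps^++m_\eps(x-c_\eps)^{\alpha_\eps},&x>c_\eps,\end{cases}
\]
where all the coefficients are smooth in $\eps$, $m_\eps>0$ and $0<\alpha_\eps<1$. Assume that $T_\eps$ maps into $I$ and that $T_\eps'\ge\theta>1$. Here $g=c_\eps\pm(t/m_\eps)^{1/\alpha_\eps}$. Differentiating the exponent costs a factor $\log(e/t)\lesssim t^{-1}$, so (H4) holds with $r=\min_\eps1/\alpha_\eps$. Theorems \ref{thm:one} and \ref{thm:two} apply, and every such family has linear response.

\subsection{Logarithmic cusps}
Let $\gamma>0$ and $\psi(t)=\psi_0(D+\log(1/t))^{-\gamma}$, with $\psi_0$ chosen so that $\int_0^1\psi=1$. Take $D\ge\gamma+1$ so large that $\psi\le\frac32$. Let $T$ be the map with inverse branches $\frac12\pm\frac12\int_0^{1-y}\psi$, and let $T_\eps=(1-\eps)T$. Near $c=\frac12$ we have $|T'(x)|\asymp\big|\log|x-c|\big|^\gamma$.

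For small $\eps\ge0$, conditions (H1)--(H3) hold with
\[
\omega(t)=Ct^{-1}(D+\log(1/t))^{-\gamma-1}\asymp|g''|,
\]
and the family is transversal because $J(0)=-1$. By Corollary \ref{cor}, linear response in $L^1$ holds at every parameter if and only if $\gamma>1$. In particular, an infinite derivative at the turning point is not sufficient by itself.

\section{Concluding remarks}\label{sec:end}

The regularity of the response is governed by the mass that a cusp sends near its critical value. If the points sent within distance $t$ have measure of order $t^r$, the modulus of smoothness in $L^1$ is $\eta^r\log(1/\eta)$. Formally setting $r=1$ gives Keller's modulus for maps with bounded derivative \cite{K}. Setting $r=\frac12$ gives the exponent found for quadratic critical points in \cite{BBS}.

Some questions remain. For smooth observables we have determined the exponent $r$ but not the logarithmic factor. In particular, we do not decide whether $\eps\mapsto\int\phi h_\eps$ can be exactly $C^r$ for all smooth $\phi$. Our lower bounds are proved for tent-like maps only. Finally, the results cover expanding Lorenz maps but not the Lorenz flow, whose stable foliation need not be regular enough for the quotient map to satisfy (H2).

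\end{document}
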